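\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Signed graphs: converting modulo flows without factor theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng, Lu, Luo and Zhang proved that a signed graph of odd-edge-connectivity
at least $2p+1$ has an integer-valued circular $(2+\frac1p)$-flow whenever it
has a modulo one. Han, Li, Luo, Shi and Zhang extended this to all bridgeless
signed graphs. We give a short proof of the bridgeless version from first
principles. It uses no vertex splitting, no auxiliary graph and no theorem on
matchings or factors. Its two ingredients are a parity correction and an
exchange along a trail. The same argument also yields the theorems of Cheng
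et al.\ on modulo $2$-flows and modulo $3$-flows.
\end{abstract}

\begin{center}
{\bf\small Keywords:} {\small\it Signed graph; Modulo flow; Circular flow; Trail exchange}
\end{center}

\section{Introduction}

By a theorem of Tutte~\cite{Tutte}, a modulo $k$-flow of an ordinary graph can
be turned into an integer-valued $k$-flow by choosing a suitable representative
of the residue on each edge. The usual proof minimizes the total error at the
vertices and improves any imperfect choice along a path. For signed graphs the
statement is false. For instance, take $K_{1,3}$, add a loop at each leaf, and
make every edge negative. This signed graph has a nowhere-zero modulo $3$-flow.
An integer-valued one would have the value $\pm2$ on each bridge, and three such
values cannot cancel at the center.

Cheng, Lu, Luo and Zhang~\cite{CLLZ} found three situations in which a
conversion is still possible. This paper gives a simple proof of their main
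theorem, which concerns circular flows, and obtains the other two by the same
method.

\subsection{Basic definitions}

Graphs are finite, and loops and parallel edges are allowed. For disjoint vertex
sets $X$ and $Y$, we write $E(X,Y)$ for the set of edges between them. A graph
has {\em odd-edge-connectivity at least $2p+1$} if none of its edge cuts has odd
size less than $2p+1$. For $p\ge1$, such a graph is bridgeless.

A {\em signed graph} $(G,\sigma)$ is a graph with a mapping
$\sigma\colon E(G)\to\{\pm1\}$. Each edge has two half-edges. Let $H(v)$ be the
set of half-edges at $v$, and let $e_h$ be the edge of the half-edge $h$. An
{\em orientation} gives each half-edge a sign $\tau(h)$ so that
$\tau(h)\tau(h')=-\sigma(e)$ for the two halves $h,h'$ of each edge $e$. The
{\em boundary} of $g\colon E(G)\to\mathbb Z$ at a vertex $v$, and on a vertex set
$X$, is
\[
\partial g(v)=\sum_{h\in H(v)}\tau(h)g(e_h),\qquad
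\partial g(X)=\sum_{v\in X}\partial g(v).
\]
{\em Switching} at $v$ negates $\tau$ on $H(v)$ and adjusts $\sigma$ accordingly.
For every $g$, it negates $\partial g(v)$ and preserves the boundary at the
other vertices.

\begin{definition}
A mapping $f\colon E(G)\to\{-(k-1),\dots,k-1\}$ is a {\em modulo $k$-flow} if
$k$ divides $\partial f(v)$ for all $v$, and an {\em integer-valued $k$-flow} if
$\partial f(v)=0$ for all $v$. Its {\em support} is $\supp(f)=\{e\colon f(e)\ne0\}$.
For a positive integer $p$, a $(2p+1)$-flow of either kind is a
{\em circular $(2+\frac1p)$-flow} if all its values lie in $\{\pm p,\pm(p+1)\}$.
\end{definition}

\subsection{Circular flows in signed graphs}

For ordinary graphs, Jaeger~\cite{Jaeger} showed that circular
$(2+\frac1p)$-flows of one kind exist exactly when those of the other kind do.
Special cases for signed graphs were settled by Xu and Zhang~\cite{XZ}, Schubert
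and Steffen~\cite{SS}, and Zhu~\cite{Zhu}. These were followed by the main
theorem of~\cite{CLLZ}.

\begin{theorem}[\cite{CLLZ}]\label{TH: CLLZ}
Let $p\ge1$. For signed graphs of odd-edge-connectivity at least $2p+1$, having
a modulo circular $(2+\frac1p)$-flow is equivalent to having an integer-valued
circular $(2+\frac1p)$-flow.
\end{theorem}

Han, Li, Luo, Shi and Zhang~\cite{HLLSZ} later showed that it is enough to
exclude bridges. We prove this stronger result in the following form. It implies
Theorem~\ref{TH: CLLZ}, since every integer-valued flow is a modulo flow.

\begin{theorem}\label{TH: main}
Let $p\ge 1$ and let $f_1$ be a modulo circular $(2+\frac1p)$-flow of a
bridgeless signed graph $(G,\sigma)$. Then $(G,\sigma)$ has an integer-valued
circular $(2+\frac1p)$-flow $f_2$ with $f_2\equiv f_1\pmod{2p+1}$.
\end{theorem}

The proof in~\cite{CLLZ} combines a splitting theorem for odd-edge-connectivity,
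Tutte's $f$-factor theorem and Petersen's $2$-factorization theorem. Related
conversions also rest on factor theory: perfect matchings are used
in~\cite{XZ,DNS}, the $f$-factor theorem by Echeverr\'\i a and
Henderschedt~\cite{EH}, and inequalities for subgraphs with prescribed degrees by
Jafari~\cite{Jafari}. This is natural, because for $p=1$, $G$ cubic and
$\tau\equiv f_1\equiv1$, Theorem~\ref{TH: main} is Petersen's perfect matching
theorem. The proof in Section~\ref{SEC: main} quotes no result at all. It asks
for zero boundary on a set $X$ and only for even boundary elsewhere, and proceeds
by induction on $|X|$.

The ingredients have precedents. The estimate in Lemma~\ref{LE: parity}
corresponds to the count of edges leaving an odd component by which one verifies
Tutte's condition, as in~\cite{CLLZ,EH}. Lemma~\ref{LE: exchange} is an instance
of the two-step axiom for the jump systems of Bouchet and Cunningham~\cite{BC},
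proved by the classical alternating trail argument. Relaxing an unsolvable
problem until it becomes critical is an idea found in Lov\'asz's work on
$1$-factors and jump systems~\cite{Lovasz75,Lovasz97}. Our contribution is the
short induction that joins them and bypasses the factor theorems.

\subsection{Other modulo flows in signed graphs}

The two remaining conversion results of Cheng et al.\ allow the value zero.

\begin{theorem}[\cite{CLLZ}]\label{TH: small}
Let $(G,\sigma)$ be a signed graph.
\begin{enumerate}
\item If $G$ is connected and $f_1$ is a modulo $2$-flow with an even number of
negative edges in its support, then some integer-valued $3$-flow takes the values
$\pm1$ exactly on $\supp(f_1)$.
\item If $G$ is bridgeless and $f_1$ is a modulo $3$-flow, then some
integer-valued $4$-flow takes only the values $\pm1,\pm2$ on $\supp(f_1)$.
\end{enumerate}
\end{theorem}

Section~\ref{SEC: small} gives the few changes needed to prove
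Theorem~\ref{TH: small} in the same way. It is not needed for
Theorem~\ref{TH: main}.

\section{Proof of Theorem~\ref{TH: main}}\label{SEC: main}

Put $k=2p+1$. For each edge $e$, the value $f_1(e)$ lies in one of the pairs
\[
\{p,\,-p-1\}\qquad\text{and}\qquad\{-p,\,p+1\}.
\]
The two members of this pair have opposite signs and differ by $k$. A {\em lift}
is a mapping $g$ that selects one of them for every edge. To {\em flip} an edge
is to select the other member. For every lift $g$, each $\partial g(v)$ is a
multiple of $k$. We seek a lift with zero boundary everywhere.

\begin{definition}
For $X\subseteq V(G)$, an {\em $X$-lift} is a lift whose boundary is even at every
vertex outside $X$.
\end{definition}

Each edge $e$ contributes $0$ or $\pm2g(e)$ to $\partial g(V(G))$, so this sum is
even. Since $k$ is odd,
\begin{equation}\label{EQ: parity}
\partial g(X)\equiv0\pmod{2k}\quad\text{for every $X$-lift $g$.}
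\end{equation}

\subsection{A parity lemma}

The absence of bridges is used only in the following lemma.

\begin{lemma}\label{LE: parity}
For every $X\subseteq V(G)$ there is an $X$-lift $g$ with $\partial g(X)\le0$.
\end{lemma}

\begin{proof}
As the two values of an edge have opposite signs, we can choose a lift $g$ in
which every edge contributes at most $0$ to $\partial g(X)$.

Let $K$ be the vertex set of a component of $G-X$, and let $s$ be the total
contribution of $E(K,X)$ to $\partial g(X)$. Both $s$ and $\partial g(K)$ have the
parity of $\sum_{e\in E(K,X)}g(e)$. Suppose that they are odd. Then $E(K,X)$ is
nonempty, so it has at least two edges because $G$ is bridgeless. Hence
$s\le-2p$, and since $s$ is odd, $s\le-k$. Flip one edge of $E(K,X)$. This makes
$\partial g(K)$ even and replaces $s$ by $s+k\le0$.

After doing this for all components, we still have $\partial g(X)\le0$, and each
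component contains an even number of vertices of odd boundary. Pair these
vertices within each component. For each pair in turn, flip the edges of a path
of $G-X$ joining it. This changes the parity of the boundary only at the two ends
of the path, and does not affect $X$. The result is the required $X$-lift.
\end{proof}

\subsection{An exchange lemma}

Let $a,b\colon X\to k\mathbb Z$. A {\em step} from $a$ toward $b$ {\em at} $w$ is
allowed when $a(w)\ne b(w)$. It moves $a(w)$ by $k$ in the direction of $b(w)$ and
keeps the other coordinates.

\begin{lemma}\label{LE: exchange}
Let $g$ and $f$ be $X$-lifts and let $u\in X$ satisfy
$\partial g(u)\ne\partial f(u)$. Then there is an $X$-lift $g'$ such that, on $X$,
$\partial g'$ arises from $\partial g$ by two successive steps toward
$\partial f$, the first of them at $u$.
\end{lemma}

\begin{proof}
Consider only the edges on which $g$ and $f$ differ, and give each of their
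half-edges $h$ the label $\tau(h)\bigl(f(e_h)-g(e_h)\bigr)=\pm k$. The labels at a
vertex $w$ add up to $\partial f(w)-\partial g(w)$.

If $w\notin X$, this sum is a multiple of $2k$, so the number of labeled
half-edges at $w$ is even. Pair them arbitrarily. If $w\in X$, pair half-edges at
$w$ with opposite labels for as long as possible. This leaves
$|\partial f(w)-\partial g(w)|/k$ of them unpaired, and their labels all have the
sign of $\partial f(w)-\partial g(w)$.

Leave $u$ by an unpaired half-edge. On arriving at a vertex by a paired half-edge,
leave by its partner. This traces a trail, which ends in another unpaired
half-edge at some vertex of $X$, possibly $u$. Let $g'$ be obtained from $g$ by
flipping the edges of the trail. The boundary at each vertex then changes by the
sum of the labels that the trail uses there. A pair contributes $0$ at a vertex of
$X$, and $0$ or $\pm2k$ elsewhere, so $g'$ is an $X$-lift. The first and last
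half-edges give the two steps.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{TH: main}}\label{SUB: completion}

We show that {\em for every $X\subseteq V(G)$, some $X$-lift has zero boundary at
all vertices of $X$.} The case $X=V(G)$ is the theorem.

Let $X$ be a smallest set for which this fails. For each $v\in X$, there is an
$(X-v)$-lift $f_v$ whose boundary vanishes on $X-v$. It is also an $X$-lift, so
$\partial f_v(v)\ne0$. By switching at those $v$ with $\partial f_v(v)<0$, we may
assume that
\[
\partial f_v(v)>0\quad\text{for all }v\in X.
\]
By Lemma~\ref{LE: parity}, applied after the switching, there is an $X$-lift $g$
with $\partial g(X)\le0$. Choose one that minimizes
$\|g\|=\sum_{w\in X}|\partial g(w)|$. The choice of $X$ gives $\|g\|>0$, so
$\partial g(v)<0$ for some $v\in X$. In each of the two cases below we find an
$X$-lift $g'$ with $\partial g'(X)\le0$ and $\|g'\|=\|g\|-2k$, which is a
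contradiction.

\medskip\noindent
{\bf Case 1.} {\em $\partial g$ vanishes on $X-v$.}

By~\eqref{EQ: parity}, $\partial g(v)\le-2k$. Apply Lemma~\ref{LE: exchange} to
$g$, $f_v$ and $v$. Since $\partial g$ and $\partial f_v$ agree on $X-v$, both
steps are at $v$, and $\partial g'(v)=\partial g(v)+2k\le0$. So $g'$ is as
required.

\medskip\noindent
{\bf Case 2.} {\em $\partial g(u)\ne0$ for some $u\in X-v$.}

Choose such a vertex $u$, with $\partial g(u)>0$ if possible, and apply
Lemma~\ref{LE: exchange} to $g$, $f_v$ and $u$. A step at a vertex of $X-v$ moves
the boundary there toward $0$. So does the second step if it is at $v$, because
$\partial g(v)<0<\partial f_v(v)$. Hence $\|g'\|=\|g\|-2k$.

If $\partial g(u)>0$, then the first step subtracts $k$, so
$\partial g'(X)\le\partial g(X)\le0$. Otherwise $\partial g$ is nowhere positive
on $X$. Then $\partial g(X)\le-2k$ by~\eqref{EQ: parity}, and again
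$\partial g'(X)\le0$. \qed

\section{Proof of Theorem~\ref{TH: small}}\label{SEC: small}

Let $k=2$ in part~(1) and $k=3$ in part~(2). In both parts we may assume that $G$
is connected. Now a {\em lift} is a mapping $g\colon E(G)\to\{-k,\dots,k\}$ with
$g\equiv f_1\pmod k$, and a {\em flip} changes one value by $\pm k$ within this
range. Every edge of every lift can be flipped. An {\em $X$-lift} is a lift whose
boundary is divisible by $2k$ at every vertex outside $X$. A lift with zero
boundary everywhere is a flow of the required kind.

Section~\ref{SUB: completion} uses only~\eqref{EQ: parity} and the two lemmas, so
it suffices to check these three statements in the new setting.

\medskip\noindent
{\em Congruence~\eqref{EQ: parity}.} We need $2k\mid\partial g(V(G))$ for every
lift $g$. For $k=3$ this holds as before. For $k=2$, each negative edge of
$\supp(f_1)$ contributes $2$ modulo $4$ and every other edge contributes $0$
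modulo $4$, so it holds by hypothesis.

\medskip\noindent
{\em Lemma~\ref{LE: parity}.} Each edge has a positive and a negative value
available. Start with a nowhere-zero lift $g$ in which every edge contributes at
most $0$ to $\partial g(X)$. Define $K$ and $s$ as before, and suppose that
$\partial g(K)/k$ is odd. Then $K\ne V(G)$, so $E(K,X)\neq\emptyset$ and $s<0$. If
$k=3$, then $s$ is odd and $E(K,X)$ has at least two edges. If $k=2$, then
$s\equiv\partial g(K)\equiv0\pmod2$. In both cases $s\le-k$, so flipping one edge
of $E(K,X)$ makes $\partial g(K)/k$ even and keeps $s\le0$. Finally, within each
component, pair the vertices $w$ with $\partial g(w)/k$ odd and flip along paths
as before.

\medskip\noindent
{\em Lemma~\ref{LE: exchange}.} Treat an edge with $|f(e)-g(e)|=2k$ as two
parallel edges, each carrying half of the difference. All labels are again
$\pm k$, and the trail is found as before. For each copy of an edge $e$ on the
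trail, move $g(e)$ by $k$ toward $f(e)$. The new value lies between $g(e)$ and
$f(e)$, so we obtain a lift, and its boundary changes exactly as in the earlier
proof. \qed

\begin{thebibliography}{99}

\bibitem{BC} A. Bouchet and W. H. Cunningham, Delta-matroids, jump systems, and
bisubmodular polyhedra, {\it SIAM J. Discrete Math.} 8 (1995), 17--32.

\bibitem{CLLZ} J. Cheng, Y. Lu, R. Luo and C.-Q. Zhang, Signed graphs: from modulo
flows to integer-valued flows, {\it SIAM J. Discrete Math.} 32 (2018), 956--965;
arXiv:1704.08739.

\bibitem{DNS} M. DeVos, K. Nurse and R. \v S\'amal, Nowhere-zero 8-flows in
cyclically 5-edge-connected, flow-admissible signed graphs, arXiv:2309.00704.

\bibitem{EH} H. Echeverr\'\i a and O. Henderschedt, Every flow-admissible signed
graph has a nowhere-zero 8-flow, arXiv:2612.06685.

\bibitem{HLLSZ} M. Han, J. Li, R. Luo, Y. Shi and C.-Q. Zhang, Integer flows and
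modulo orientations of signed graphs, {\it SIAM J. Discrete Math.} 35 (2021).

\bibitem{Jaeger} F. Jaeger, On circular flows in graphs, in {\it Finite and
Infinite Sets (Eger, 1981)}, North-Holland, 1984, 391--402.

\bibitem{Jafari} A. Jafari, The modular Nash--Williams theorem, arXiv:2610.07034.

\bibitem{Lovasz75} L. Lov\'asz, Three short proofs in graph theory,
{\it J. Combin. Theory Ser. B} 19 (1975), 269--271.

\bibitem{Lovasz97} L. Lov\'asz, The membership problem in jump systems,
{\it J. Combin. Theory Ser. B} 70 (1997), 45--66.

\bibitem{SS} M. Schubert and E. Steffen, Nowhere-zero flows on signed regular
graphs, {\it European J. Combin.} 48 (2015), 34--47.

\bibitem{Tutte} W. T. Tutte, On the imbedding of linear graphs in surfaces,
{\it Proc. London Math. Soc.} (2) 51 (1949), 474--483.

\bibitem{XZ} R. Xu and C.-Q. Zhang, On flows in bidirected graphs,
{\it Discrete Math.} 299 (2005), 335--343.

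\bibitem{Zhu} X. Zhu, Circular flow number of highly edge connected signed graphs,
{\it J. Combin. Theory Ser. B} 112 (2015), 93--103.

\end{thebibliography}
\end{document}
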